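\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\unif}{\mathrm{unif}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\var}{\operatorname{var}}

\title{Exact Maximin Shares with Sublinearly Many Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akrami et al.\ asked how many goods must be duplicated so that each of $n$ agents with additive valuations can receive her original maximin share (MMS). The best known bounds in terms of $n$ were $\Omega(\log^* n)$ and $n-3$. We improve both.
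\begin{itemize}
\item We show that $O(\sqrt n\log^2 n)$ copies always suffice, with no good copied twice. This is the first $o(n)$ bound that holds for every number of goods.
\item We show that $\Omega(\log n/\log\log n)$ copies can be necessary, even if a good may be copied repeatedly.
\item The same instances show that a $1$-out-of-$d$ MMS allocation can require $d=n+\Omega(\log n/\log\log n)$. It is known that $d=n+O(\log^2n)$ suffices.
\end{itemize}
The exact order of the number of copies remains open.
\end{abstract}

\section{Introduction}

When goods are indivisible, it may be impossible to give each of $n$ agents a $1/n$ fraction of her total value. The \emph{maximin share} (MMS) of Budish \cite{Bud11} asks for less: an agent is entitled to what she could secure by forming $n$ bundles and choosing last. Even this can be unattainable for additive valuations \cite{KPW18}.

\paragraph{Relaxations of MMS.}
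One response is to lower the benchmark. An $\alpha$-MMS allocation gives each agent an $\alpha$ fraction of her share. A $1$-out-of-$d$ MMS allocation gives her the share computed with $d>n$ bundles. Ezra and Garbuz \cite{EG26} proved that $d=n+O(\sqrt{n\log n})$ is always attainable, and Feige and Grinberg \cite{FG26a} improved this to $d=n+O(\log^2n)$.

\paragraph{MMS via Resource Augmentation.}
Akrami, Barman, Eden, Feldman, Fiat, Gal-Tzur, Rammohan and Sethia \cite{ABE} keep the benchmark and duplicate some of the $m$ goods. Their main theorem for additive valuations is that $\min\{n-2,\lfloor m/3\rfloor(1+o(1))\}$ \emph{distinct} copies suffice, meaning that no good is copied twice.

The second term has since been lowered to $O(m\sqrt{\log n/n})$ \cite{EG26} and then to $O((m/n)\log^2n)$ \cite{FG26a}. These bounds come from duplicating entire bundles, so they say nothing useful once $m\ge n^2$. The first term has only been lowered to $n-3$, by Ma and Wu \cite{MW26}. In the other direction, Farhat \cite{Far26} showed that $\Omega(\log^*n)$ copies can be necessary, and that $d-n$ may have to be $\Omega(\log^*n)$.

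\subsection{Our Contributions and Techniques}

We study the following question.

\medskip
\emph{For additive valuations and arbitrarily many goods, how fast does the number of copies needed for exact MMS grow with $n$?}
\medskip

\noindent Table~\ref{tab:results} compares our bounds with the earlier ones.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & \textbf{Previous} & \textbf{This paper}\\
\hline
\textbf{Copies, upper bound} & $n-3$ \cite{MW26} & $O(\sqrt n\log^2n)$ (Thm.~\ref{thm:upper})\\
\hline
\textbf{Copies, lower bound} & $\Omega(\log^*n)$ \cite{Far26} & $\Omega(\log n/\log\log n)$ (Thm.~\ref{thm:lower})\\
\hline
\textbf{Extra bundles, lower bound} & $\Omega(\log^*n)$ \cite{Far26} & $\Omega(\log n/\log\log n)$ (Thm.~\ref{thm:lower})\\
\hline
\end{tabular}
\caption{Worst-case bounds for $n$ additive agents. The upper bounds use distinct copies.}
\label{tab:results}
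\end{table}

\paragraph{The Upper Bound.}
A vanishing number of copies per agent is always enough.

\begin{maintheorem}[Theorem~\ref{thm:upper}]
Every instance with $n\ge2$ additive agents has an exact MMS allocation with $O(\sqrt n\log^2n)$ distinct copies.
\end{maintheorem}

For large $n$ this also supersedes the approximate guarantees of \cite{ABE}, which are $6/7$-MMS with $\lfloor n/2\rfloor$ copies and $4/5$-MMS with $\lfloor n/3\rfloor$ copies. Since $\min\{\sqrt n,m/n\}\le m^{1/3}$, combining it with \cite{FG26a} gives a bound of $O(m^{1/3}\log^2m)$ in terms of $m$ alone.

If every agent draws a random bundle from her own MMS partition, each good is used once in expectation. We must round this solution with an error that does not depend on the sizes of the bundles. The main idea is a dichotomy.
\begin{itemize}
\item If an agent's values are diverse, an evenly spread fractional bundle can be rounded for her at the cost of a small fraction of one good.
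\item Otherwise her values lie in a few tight clusters. She can then cheaply move down within each cluster, which leaves slack for everybody else.
\end{itemize}
If there are too few agents of the second kind, we hand out most goods in advance, until enough agents are of the second kind with respect to what remains. The slack lets us control all demands with $O(\sqrt n\log^2n)$ linear constraints. An exchange argument based on Dirichlet approximation keeps this number independent of $m$.

\paragraph{The Lower Bound.}
Our construction applies to both copies and extra bundles.

\begin{maintheorem}[Theorem~\ref{thm:lower}]
For all large $n$, some instance with $n$ additive agents needs $\Omega(\log n/\log\log n)$ copies. Moreover, guaranteeing $1$-out-of-$d$ MMS to $n$ additive agents requires $d=n+\Omega(\log n/\log\log n)$.
\end{maintheorem}

Together with \cite{FG26a}, this shows that the worst-case number of extra bundles is $(\log n)^{\Theta(1)}$.

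In the construction, certain bundles create excess demand along an interval of ranks. The length of the interval depends on the type of the agent who holds the bundle. Most ranks lie in no interval. However, other goods force the intervals of each type to be evenly spread, so some rank lies in an interval of every length.

\subsection{Open Problems}

\begin{itemize}\setlength{\itemsep}{0pt}
\item Our bounds do not match. Do polylogarithmically many copies always suffice? We can neither prove nor refute this.
\item Is the worst-case number of extra bundles closer to $\log n/\log\log n$ or to $\log^2n$?
\item Our upper bound is an existence result. Can the allocation be found in polynomial time without access to MMS partitions?
\end{itemize}

\subsection{Other Related Work}

Duplicating goods to reach exact MMS was also studied by Barman, Rammohan and Sethia \cite{BRS25}. Farhat \cite{Far26} proves that $O(\log n)$ copies suffice when all MMS bundles are triples. Without copies, the best attainable $\alpha$ tends to one as $n$ grows \cite{FG26b}, but is at most $1-\Omega(1/\log n)$ \cite{FG26c}.

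Our proofs borrow several known tools. Passing from ranks to goods by a picking sequence is due to Bouveret and Lema\^itre \cite{BL16}. Moving to a basic solution while preserving prefix sums at a few checkpoints goes back to Karmarkar and Karp \cite{KK82}, and is applied to MMS in \cite{FG26a}. Cutting a fractional bundle into unit slots follows Shmoys and Tardos \cite{ST93}. Replacing part of a bundle by an equally valuable uniform share appears in \cite{EG26}.

In the lower bound, arrays whose only tight bundles are rows and columns are modeled on the constructions of \cite{KPW18,FST21}. The nested intervals resemble the integrality gap for congestion minimization \cite{LRS98}. Farhat's lower bound rests on a different obstruction, a pair of competing trees.

\section{Model and Preliminaries}

An instance has a set $N$ of $n$ agents, a set $M$ of $m$ goods, and a nonnegative additive valuation $v_i$ for each agent. We write $[k]=\{1,\dots,k\}$. Intervals of ranks or indices contain only integers.

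\begin{definition}[Maximin Share]
Let $\mu_i^d(M)$ be the maximum of $\min_jv_i(P_j)$ over all partitions $(P_1,\dots,P_d)$ of $M$. The MMS of agent $i$ is $\mu_i^n(M)$, and a partition attaining it is an \emph{MMS partition}. A \emph{$1$-out-of-$d$ MMS allocation} consists of disjoint bundles $A_i$ with $v_i(A_i)\ge\mu_i^d(M)$.
\end{definition}

\begin{definition}[MMS with Copies \cite{ABE}]
An \emph{MMS allocation with copies} consists of sets $A_i\subseteq M$, possibly overlapping, with $v_i(A_i)\ge\mu_i^n(M)$. A good held by $k\ge1$ agents accounts for $k-1$ copies. The copies are \emph{distinct} if no good has more than two holders.
\end{definition}

\paragraph{Requests.}
In the upper bound, each agent sorts the goods by her own values, and $v(g)$ denotes the value of her $g$th best good. For $x\in\mathbb R^m$ let $x[k]=\sum_{g\le k}x(g)$. With $v(m+1)=0$ and $\lambda_k=v(k)-v(k+1)\ge0$, we have
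\begin{equation}\label{eq:abel}
v(x):=\sum_gx(g)v(g)=\sum_k\lambda_k\,x[k].
\end{equation}
We write $\e_g$ for a unit vector, $\one_I$ for the indicator of $I$, and $\unif_I=\one_I/|I|$.

A \emph{request} is a vector in $\mathbb Z_{\ge0}^m$, and a \emph{fractional request} is a vector $y\in\mathbb R_{\ge0}^m$. Let $\lfloor y\rfloor$ and $\lceil y\rceil$ be the requests with prefix sums $\lfloor y[k]\rfloor$ and $\lceil y[k]\rceil$. The \emph{shifted rounding} of $y$ has prefix sums $\lfloor y[k]+\theta\rfloor$, where $\theta$ is uniform in $[0,1)$. Its mean is $y$. By \eqref{eq:abel}, each of these roundings changes the value by at most the sum of $\lambda_k$ over those $k$ with $y[k]\notin\mathbb Z$, and hence by at most $v(1)$. All random vectors below have finite support.

\begin{lemma}\label{lem:pick}
Suppose that each agent already holds at most two copies, and that requests $z_i$ satisfy $\sum_iz_i[k]\le\max\{k-2,0\}$ for all $k$. Then the original goods can be divided so that each agent $i$ gains at least $v_i(z_i)$ and receives no good that she already holds.
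\end{lemma}
\begin{proof}
Process the units of all requests in increasing order of rank. When a unit of rank $k$ is reached, at most $k-3$ originals have been taken. Its owner can therefore take one of her best $k$ goods that is still available and that she does not hold.
\end{proof}

\section{\boldmath Exact MMS with $O(\sqrt n\log^2n)$ Copies}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Every instance with $n\ge2$ additive agents has an MMS allocation with $O(\sqrt n\log^2n)$ distinct copies.
\end{theorem}

By the bound $n-2$ of \cite{ABE}, we may assume that $n$ is large. Throughout this section,
\[
L=\lceil\log_2n\rceil,\qquad t=\sqrt n\,L^2 .
\]
For $m>n$, call a fractional request $y$ \emph{flat} if $y(g)\ge1/n$ for all $g$, $y[n]\le3$, and $y$ equals a constant of at most $2/n$ on $(n,m]$. The theorem follows from a rounding statement.

\begin{proposition}\label{prop:core}
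There is an absolute constant $C$ with the following property. Suppose that each of at most $n$ agents has a target $\mu_i$ and a random request that has entries at most $2$, always has value at least $\mu_i$, and has a flat mean $y_i$. Then there are requests $z_i$ with $v_i(z_i)\ge\mu_i$ and
\[
\sum_iz_i[k]\le\sum_iy_i[k]+Ct\qquad\text{for all }k.
\]
\end{proposition}

Section~\ref{sec:reduction} derives the theorem. Sections~\ref{sec:tune}--\ref{sec:round} prove the proposition.

\subsection{From Requests to Distinct Copies}\label{sec:reduction}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We may assume that some agent has positive MMS, and give her valuation to all agents whose MMS is zero. Scale every MMS to $1$ and cap the value of every good at $1$. Each bundle of an MMS partition is still worth at least $1$. Add worthless goods until $m>2n$, and put
\[
\tau=\lceil Ct\rceil+2,\qquad\sigma=11\tau,\qquad h=\lfloor n/10\rfloor,\qquad w_i=v_i((h,m])\ge n-h .
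\]
We will choose a sequence of $\sigma$ \emph{special} agents. The others are \emph{ordinary}.

The special agents pick copies in two rounds, each taking her best good that has not yet been copied. If $i$ is the $j$th special agent, her copies are worth at least $v_i(j)$ and $v_i(2\sigma)\ge v_i(h)$. She requests $\lfloor\alpha_i\one_{(h,m]}\rfloor$, where
\[
\alpha_i=\frac{v_i([m])/n-v_i(j)}{w_i}=\frac1n+\frac{v_i([h])/n-v_i(j)}{w_i}\ge0 .
\]
Her second copy pays for the rounding, so her copies and request are together worth at least $v_i([m])/n\ge1$.

An ordinary agent $i$ draws a uniformly random bundle $S$ of her MMS partition, viewed as a set of ranks, and requests $\one_{S\setminus[\tau]}$. If $S$ meets $[\tau]$, she adds $\e_h$ and the shifted rounding of $(v_i(S\cap[\tau])/w_i)\one_{(h,m]}$. This request has value at least $1$ and entries at most $2$. Its mean is $0$ on $[\tau]$, is $1/n$ on $(\tau,h)$, lies between $1/n$ and $(1+\tau)/n$ at $h$, and on $(h,m]$ equals
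\[
\alpha_i=\frac1n+\frac{v_i([\tau])}{nw_i}\le\frac2n .
\]

If the sequence of special agents is uniformly random, then
\begin{align*}
nw_i\Big(\E\alpha_i-\frac1n\Big)&=\Big(1-\frac\sigma n\Big)v_i([\tau])+\frac\sigma n\,v_i([h])-v_i([\sigma])\\
&\le v_i(\sigma)\Big(\frac{\sigma h}n-\Big(1-\frac\sigma n\Big)(\sigma-\tau)\Big)\le0 .
\end{align*}
Fix a sequence with $\sum_i\alpha_i\le1$. Apply Proposition~\ref{prop:core} to the ordinary agents on the ranks $(\tau,m]$, where their means are flat.

Consider the total of all requests up to rank $k$. It is zero for $k\le\tau$, and at most $k-\tau+Ct\le k-2$ for $\tau<k<h$. For $k\ge h$ it is at most
\[
\Big(1-\frac\sigma n\Big)(h-\tau)+\tau+(k-h)+Ct=k-\frac{\sigma(h-\tau)}n+Ct\le k-2,
\]
because $h-\tau\ge n/11$. Lemma~\ref{lem:pick} gives an MMS allocation with at most $2\sigma=O(t)$ distinct copies.
\end{proof}

\subsection{Rounding for a Single Agent}\label{sec:tune}

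We now prove Proposition~\ref{prop:core}. Discard agents with $v_i(1)=0$, and scale the others so that $v_i(1)=1$.

Fix an agent. For $0\le\ell<L$, cut the real interval $[0,1]$ into $2^\ell$ equal parts. The ranks in $(n,m]$ whose values fall in one part form an interval $I=(a,b]$, which we call an \emph{$\ell$-cluster} with \emph{endpoints} $a$ and $b$. Let $\pi_I$ be $+1$ on the first $\lfloor|I|/2\rfloor$ ranks of $I$, $-1$ on the last $\lfloor|I|/2\rfloor$, and $0$ elsewhere. This splits $I$ into at most three \emph{$\ell$-pieces}, and $0\le v(\pi_I)\le2^{-\ell}|I|$.

Let $\pi_\ell$ be the sum of $\pi_I$ over all $\ell$-clusters. For $k\ge n$, the prefix sum $\pi_\ell[k]$ is the distance from $k$ to the nearest endpoint of an $\ell$-cluster.

\begin{definition}[Level]
Let $\Lambda=32nL^2$. The agent's \emph{level at density} $\kappa\in(0,1]$ is the least $\ell<L$ with $\kappa\,v(\pi_\ell)<\Lambda2^{-\ell}$. If there is no such $\ell$, her level is $L$.
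\end{definition}

The higher the level, the cheaper it is to round.

\begin{lemma}\label{lem:tune}
Let an agent have level $\ell^*$ at density $\kappa$, and let $y$ be a fractional request with $y\ge\kappa/(2n)$ on $(n,m]$. There are a random request $x$ and a random fractional request $\bar x$ such that:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item $v(x)\ge v(y)$, and $|x[k]-\bar x[k]|\le L+1$ for all $k$;
\item $\E x=\E\bar x=y+\varepsilon\e_1$ with $0\le\varepsilon\le3\cdot2^{-\ell^*}$;
\item $\bar x-y$ is constant on every interval of $(n,m]$ that lies in a single $\ell$-piece for each $\ell<\ell^*$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $y'=y+2^{1-\ell^*}\e_1$. If $\ell^*=0$, take $\bar x=y'$ and let $x$ be its shifted rounding. Otherwise write $y'=y^0+\ell^*z$, where $z=\frac\kappa{2nL}\one_{(n,m]}$ and $y^0\ge0$. Let $x^0$ be the shifted rounding of $y^0$.

\emph{Sampling.} Cut $z$ into consecutive slots of mass $1$, the last possibly lighter. For each $\ell<\ell^*$, draw one rank independently from each slot, using the masses as probabilities. The last slot may yield nothing. Let $N_I$ count the draws in the $\ell$-cluster $I$, and put
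\[
z_\ell=\sum_IN_I\,\unif_I,\qquad r_\ell=\sum_IN_I\,\pi_I/|I| .
\]
Then $\E z_\ell=z$. The prefix sums of $z_\ell$ and $z$ differ by at most $1$ at cluster endpoints, and so everywhere, by linear interpolation.

The value $v(r_\ell)$ is a sum of independent variables in $[0,2^{-\ell}]$, with mean $\kappa v(\pi_\ell)/(2nL)\ge16L2^{-\ell}$. Say that the sampling \emph{fails} if $v(r_\ell)<2^{1-\ell}$ for some $1\le\ell<\ell^*$. By the Chernoff bound, this has probability at most $Ln^{-2}$. There is only one $0$-cluster, and its count is within $1$ of its mean, so $v(r_0)\ge16L-1$ always.

\emph{Correcting.} Start from $x^0+\sum_\ell z_\ell$, and let $b$ denote the current value minus $v(y')$. Initially $|b|\le L+1$ and $\E b=0$. For $\ell=0,\dots,\ell^*-1$, perform two steps.

First, replace $z_\ell$ by $z'_\ell=z_\ell-b\,r_\ell/v(r_\ell)$, which resets $b$ to zero. If the sampling failed and $\ell\ge1$, take $z'_\ell=z_\ell$ instead.

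Second, round $z'_\ell$. It has integer mass in each cluster, so it splits into consecutive unit slots, each inside a cluster. The slots define a point in a product of simplices. Intersect this product with the hyperplane on which the value is $v(z'_\ell)$, and move to a random vertex of the intersection, preserving the mean. At a vertex at most one slot is undecided, and we draw its rank. The rounding preserves the mean, changes each prefix sum by at most $1$, and changes the value by at most $2^{-\ell}$.

Whenever we subtract a multiple of $r_\ell$, we thus have $|b|\le v(r_\ell)$, so $z'_\ell\ge0$. Without failure, the final error is at most $2^{1-\ell^*}$. With failure it is at most $2$, and we add $2\e_1$. Call the result $x$. Let $\bar x=y^0+\sum_\ell z'_\ell$, again with $2\e_1$ added on failure. Items 1 and 3 follow.

For item 2, the correction at level $0$ equals $-b\,\pi_0/v(\pi_0)$ and has mean zero. At a later level, $b$ is the error of the preceding rounding, which has mean zero given all the counts $N_I$. Hence $\varepsilon\le2^{1-\ell^*}+2Ln^{-2}\le3\cdot2^{-\ell^*}$.
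\end{proof}

\subsection{Creating Slack}\label{sec:slack}

If there are at most $t$ agents, the requests $\lceil y_i\rceil$ prove Proposition~\ref{prop:core}. Assume there are more. Let $\Gamma(\kappa)$ be the sum of $2^{-\ell_i}$ over all agents, where $\ell_i$ is the level of $i$ at density $\kappa$. For small $\kappa$ all levels are zero, so $\Gamma(\kappa)>t$. Fix the largest $\kappa\in\{1,\frac12,\frac14,\dots\}$ with $\Gamma(\kappa)>t$.

\paragraph{Thinning.}
Suppose that $\kappa<1$. We settle most of each request in advance. Let $w_i$ equal $y_i-\kappa/n$ on $(n,m]$ and zero on $[n]$.

The sets $\{i\}\times[k]$ together with the singletons form a laminar family, and so do the sets $N\times[k]$. The incidence matrix of two laminar families is totally unimodular (see \cite{BCKM13}). Hence there are random requests $\hat w_i$ with means $w_i$ that round the sum over each of these sets to an adjacent integer. By \eqref{eq:abel}, $|v_i(\hat w_i-w_i)|\le v_i(n+1)\le v_i(\unif_{[n]})$. Therefore
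\[
\theta_i=v_i(\hat w_i-w_i)/v_i(\unif_{[n]})
\]
lies in $[-1,1]$ and has mean zero.

Fix an outcome with $\sum_i\theta_i\ge0$, and let $y'_i=y_i-w_i-\theta_i\unif_{[n]}\ge0$. Then $v_i(\hat w_i+y_i')=v_i(y_i)\ge\mu_i$ and $\sum_i(\hat w_i+y_i')[k]\le\sum_iy_i[k]+1$. We set the $\hat w_i$ aside, rename $y_i'$ as $y_i$, and make $v_i(y_i)$ the new target. The given random requests will be used only when $\kappa=1$.

For every $\kappa$, each $y_i$ now has $y_i[n]\le4$ and $v_i(y_i)\ge\mu_i$, and equals a constant in $[\kappa/n,2\kappa/n]$ on $(n,m]$.

\paragraph{Donors.}
Agents of level $L$ contribute at most $1$ to $\Gamma(\kappa)$. So for some $\ell<L$ we can choose $f=\lceil t2^\ell/(2L)\rceil$ agents of level $\ell$ at density $\kappa$. Call them \emph{donors}. By the definition of level, a donor $i$ values
\begin{equation}\label{eq:donor}
y_i+2^{-\ell}\e_1-(\kappa/\Lambda)\,\pi_{i,\ell}
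\end{equation}
at least as much as $y_i$. This vector is at least $\kappa/(2n)$ on $(n,m]$.

List the endpoints of the donors' $\ell$-clusters other than $n$ and $m$, in order and with multiplicity. Declare every $\lceil f/2\rceil$th entry an \emph{anchor}, together with $n$ and $m$. There are at most $T=2^{\ell+2}$ anchors. A \emph{zone} is an interval $(a,a']$ between consecutive anchors.

For $k\ge n$, let $a(k)$ be a nearest anchor and $\dist(k)=|k-a(k)|$. For $k<n$, put $a(k)=\dist(k)=0$. In each zone, at least $f/2$ donors have no endpoint strictly between the two anchors. With $\beta=f/(8\Lambda)$, this gives
\begin{equation}\label{eq:slack}
\sum_{i\text{ donor}}(\kappa/\Lambda)\,\pi_{i,\ell}[k]\ge4\beta\kappa\dist(k)\qquad\text{for all }k.
\end{equation}
The parameters satisfy
\begin{equation}\label{eq:params}
n^{-2}\le\beta\le1,\qquad T\le n,\qquad LT/\beta=O(nL^4/t)=O(t).
\end{equation}

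\subsection{Rounding for All Agents}\label{sec:round}

By \eqref{eq:slack}, at rank $k$ we can afford an error of $4s(k)$, where
\[
s(k)=t+\beta\kappa\dist(k).
\]
Call a vector $x$ \emph{negligible} if $|x[k]-x[a(k)]|\le s(k)/n$ for all $k$. The \emph{depth} of a rank $g$ in the zone $Z=(a,a']$ is $\delta(g)=\min\{g-a,\,a'+1-g\}$. Let $D$ be a sufficiently large fixed power of $n$. The \emph{interior} $Z^\circ$ consists of the ranks of $Z$ with $\kappa\delta(g)>D$.

\begin{definition}[Tame Request]
A random request $x$ is \emph{tame} if there is a random fractional request $x'$, its \emph{proxy}, such that:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item $x-x'$ is always negligible, $\E x'[n]=O(1)$, and $\E x'(g)=O(\kappa/n)$ for $g>n$;
\item $x'$ is constant on each of $O(LT)$ fixed disjoint intervals, each contained in a zone;
\item the ranks $g>n$ outside these intervals satisfy $\sum_g1/(t+\beta\kappa\delta(g))=O(LT/(\beta\kappa))$.
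\end{enumerate}
\end{definition}

Two facts help to verify this definition.
\begin{itemize}
\item[(F1)] The ranks with $\kappa\delta(g)\le2D$ contribute $O(LT/(\beta\kappa))$ to the sum in item 3. So do the ranks whose depth lies in any one range $[r,D^2r]$. Both bounds are harmonic sums.
\item[(F2)] If all prefix sums of $x-\bar x$ are $O(L)$, then replacing $x$ by $\bar x$ on $O(1)$ subintervals of each interior is a negligible change. Indeed, the change between $a(k)$ and $k$ is $O(L)$, and it is zero unless $s(k)\ge D/n^2$.
\end{itemize}

\begin{lemma}\label{lem:round}
Suppose that at most $n$ agents have tame random requests $x_i$ with $v_i(x_i)\ge\mu_i$. Then there are requests $z_i$ with $v_i(z_i)\ge\mu_i$ and
\[
\sum_iz_i[k]\le\sum_i\E x_i[k]+3s(k)+O(t)\qquad\text{for all }k.
\]
\end{lemma}
\begin{proof}
For a vector $x$, let $\phi_x(k)=(x[k]-x[a(k)])/s(k)$ for $0\le k\le m$. Let $\var(x)$ be the total variation of $\phi_x$, which is a seminorm. For an interval $I$ within a zone, we have
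\[
\var(\e_g)\le\frac2t\quad(g\le n),\qquad\var(\e_g)\le\frac2{t+\beta\kappa\delta(g)}\quad(g>n),\qquad\var(\one_I)\le\frac4{\beta\kappa}.
\]
In the first two cases $\phi$ has one sign and rises and falls once in absolute value. In the third the same holds on each half of the zone, with maximum at most $1/(\beta\kappa)$. Tameness and \eqref{eq:params} give
\[
V:=\sum_i\E\var(x_i')=O(n/t+LT/\beta)=O(t).
\]

Write $\phi_{x_i'}=\phi_i^+-\phi_i^-$, where both terms start at zero, are nondecreasing, and sum to $\var(x'_i)$ at $m$. Let $\Phi=\sum_i\E(\phi_i^++\phi_i^-)$. Split $\{0,\dots,m\}$ into at most $V+1$ intervals on which $\lfloor\Phi\rfloor$ is constant. Call their first and last points \emph{checkpoints}.

Now change the probabilities of each agent's outcomes $(x_i,x_i')$. Preserve $\sum_i\E\phi_i^+$ and $\sum_i\E\phi_i^-$ at every checkpoint, and $\sum_i\E x_i[a]$ at every anchor. These are $O(V+T)=O(t)$ linear equations, besides one per agent. At a vertex of the resulting polytope, all but $O(t)$ agents have a single outcome.

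By monotonicity between checkpoints, $\sum_i\E\phi_{x'_i}(k)$ has grown by at most $1$. As the vectors $x_i-x_i'$ are negligible, $\sum_i\E\phi_{x_i}(k)$ has grown by at most $3$. Thus $\sum_i\E x_i[k]$ has grown by at most $3s(k)$. Let $z_i=\lceil\E x_i\rceil$ under the new probabilities. This meets the target, and adds at most $1$ to each prefix sum for each of $O(t)$ agents.
\end{proof}

MMS bundles can be distributed arbitrarily within a zone, so a direct use of the last argument would lose a factor depending on $\log m$. The next lemma avoids this. Its proof is in Appendix~\ref{app:upper}.

\begin{lemma}\label{lem:long}
Let $\kappa=1$. Consider an agent as in Proposition~\ref{prop:core}, with mean $y$ and target $\mu>v(y)-1$. Suppose that her values within each interior differ by at most $n^3/D$. Then she has a tame random request $\hat x$ with $v(\hat x)\ge\mu$ and $\E\hat x[k]\le y[k]+s(k)/n$ for all $k$.
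\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Each agent follows the first rule that applies to her.
\begin{enumerate}
\item A donor applies Lemma~\ref{lem:tune} at density $\kappa$ to the vector \eqref{eq:donor}.
\item If $\sum_k\lambda_k\beta\kappa\dist(k)\ge n$, she takes the fixed request with prefix sums $\lfloor y[k]+\beta\kappa\dist(k)/n\rfloor$. These are nondecreasing because $y\ge\kappa/n$ on $(n,m]$. By \eqref{eq:abel}, the value is at least $v(y)$.
\item If $v(y)\ge\mu+1$, she takes the fixed request $\lfloor y\rfloor$.
\item If $\kappa<1$, she applies Lemma~\ref{lem:tune} at density $2\kappa$ to $y$.
\item If $\kappa=1$, she applies Lemma~\ref{lem:long}.
\end{enumerate}
An agent who reaches rule 4 or 5 fails the test in rule 2. Her values within an interior therefore differ by at most $n/(\beta D)\le n^3/D$. This justifies rule 5. It also shows that each interior meets at most two of her clusters at each level.

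For rules 1 and 4, take as proxy $\bar x$ on the interiors and $x$ elsewhere. Under rule 1, the pieces of all levels up to $\ell$ cut the interiors into $O(T)$ intervals. Under rule 4, the pieces cut them into $O(LT)$ intervals. The proxy is constant on these intervals, so both requests are tame by (F1) and (F2).

Rules 1 and 4 add a total of $O(f2^{-\ell})=O(t)$ and at most $3\Gamma(2\kappa)\le3t$, respectively, to the mean demand for rank $1$. Every other rule adds at most $s(k)/n$ per agent to the mean prefix sum at $k$. Apply Lemma~\ref{lem:round} to the agents of rules 1, 4 and 5. With \eqref{eq:slack}, the total over all agents is at most
\[
\sum_iy_i[k]-4\beta\kappa\dist(k)+s(k)+3s(k)+O(t)=\sum_iy_i[k]+O(t).\qedhere
\]
\end{proof}

\section{\boldmath A Lower Bound of $\Omega(\log n/\log\log n)$ Total Copies}\label{sec:lower}

\begin{theorem}\label{thm:lower}
There is a constant $\gamma>0$ such that, for all large $n$, the following hold.
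\begin{enumerate}\setlength{\itemsep}{0pt}
\item Some instance with $n$ additive agents has no MMS allocation with at most $\gamma\log n/\log\log n$ copies.
\item If $n\le d\le n+\gamma\log n/\log\log n$, some instance with $n$ additive agents has no $1$-out-of-$d$ MMS allocation.
\end{enumerate}
\end{theorem}

The notation of Section~\ref{sec:upper} is not used here. We first prescribe which bundles each agent should accept, and then state that additive valuations enforce the prescription up to a few exceptions.

\subsection{The Instance}

There are $J$ \emph{types} of agents. Let $\rho=2J^{C_0}$ for a large integer constant $C_0$, and let $B=\rho^{4J}$. For $1\le c<J$ put
\[
\ell_c=\rho^{3(J-c)},\qquad W_c=\rho^2\ell_c,\qquad h_c=B/(\rho\ell_c),
\]
and put $\ell_J=W_J=0$ and $h_J=B-\sum_{c<J}h_c$. Note that every $h_c$ is at least $\rho^J$.

Given $n$, take the largest $J$ with $B^3\le n$, so that $J=\Theta(\log n/\log\log n)$. Write $n=(H+8J+5)B+r$ with $1\le r\le B$. Then $H\ge(8J+7)B$. Give type $c$ to $Hh_c$ agents for each $c\in[J]$, and give type $J$ to the rest.

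A \emph{grid} is a $4\times4$ array with $B$ identical goods, called \emph{tokens}, in each cell. The goods are:
\begin{itemize}\setlength{\itemsep}{0pt}
\item for each $0\le e\le J$: \emph{keys} $K^e_k$ for $k\in[B]$, goods $P^e_p$ and $Q^e_q$ for $p,q\in[2B]$, and a grid called \emph{balance $e$};
\item for each $e\in[J]$: goods $F_{eB+k}$ for $k\in[B]$, $B$ goods $G_e$, $B$ goods $A^e_a$ for each $0\le a\le H$, and a grid called \emph{switch $e$};
\item goods $U_u$ for $u\in[B]$, $B$ goods $U'$, $B$ goods $R_h$ for each $h\in[H]$, and $r$ goods $\omega$.
\end{itemize}

The \emph{offset} of type $c$ at $e$ is $o=\ell_c$ if $e=0$, is $o=W_c$ if $e=c$, and is $o=0$ otherwise. For a bundle containing $K^e_k$, $P^e_p$ and $Q^e_q$, consider the condition
\begin{equation}\label{eq:star}
p\le B/2-o+k\quad\text{and}\quad q\le B/2+o+k.\tag{$\star$}
\end{equation}
A bundle is \emph{legal} for type $c$ if it matches a line of Table~\ref{tab:legal}, including the condition. A row or column bundle contains one token from each cell of that row or column, together with the listed goods.

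\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Bundle} & \textbf{Goods other than tokens} & \textbf{Condition for type $c$}\\
\hline
main & $K^0_k,P^0_p,Q^0_q,F_f,G_g$ & \eqref{eq:star}, $f\le cB+k$, $g\ge c$\\
\hline
switch $e$, row 1 & $K^e_k,P^e_p,Q^e_q,F_f$ & $e\ne c$, \eqref{eq:star}, $f\le eB+k$\\
switch $e$, column 1 & $K^e_k,P^e_p,Q^e_q,U_u$ & $e=c$, \eqref{eq:star}, $u\le k$\\
switch $e$, row 2 & $G_g$ & $g\ge e$\\
switch $e$, column 2 & $U'$ & \\
switch $e$, row 3 & $A^e_a$ & $a=0$\\
switch $e$, column 3 & $A^e_a$ & \\
\hline
balance $e$, row 1 & $P^e_p$ & $p\le B/2-o$\\
balance $e$, column 1 & $Q^e_q$ & $q\le B/2+o$\\
balance $e$, row 2 & $Q^e_q$ & \\
balance $e$, column 2 & $P^e_p$ & \\
\hline
any other row or column & none & \\
routing & $R_h,A^1_{a_1},\dots,A^J_{a_J}$ & $a_c\le h-1$, all $a_e\le h$\\
single & $\omega$ & \\
\hline
\end{tabular}
\caption{The legal bundles.}
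\label{tab:legal}
\end{table}

The routing bundles will force about $h_c$ uses of column 1 of switch $c$. Balance $c$ will spread their keys evenly. The goods $F$, $G$ and $U$ will transfer this spread to the main bundles of type $c$. Balance $0$ will then be impossible to satisfy.

\begin{lemma}\label{lem:partition}
For every type $c$, the goods can be partitioned into $n$ legal bundles.
\end{lemma}
\begin{proof}
In balance $e$, use each row $B/2-o$ times and each column $B/2+o$ times. Row 1 takes the first $B/2-o$ goods $P^e$, and column 1 takes the first $B/2+o$ goods $Q^e$. The next $B$ goods $P^e$ and $Q^e$ go with the keys $K^e_k$, with equality in \eqref{eq:star}. Column 2 and row 2 take the rest.

Use each column of switch $c$, and each row of every other switch, $B$ times. Add $B$ main bundles, $HB$ routing bundles and $r$ singles. Fill them so that $f$, $g$ and $u$ meet their conditions with equality. The routing bundles with $R_h$ take $A^c_{h-1}$, and $A^e_h$ for $e\ne c$. The goods $A^c_H$ go to column 3 of switch $c$, and the goods $A^e_0$ with $e\neq c$ go to row 3 of switch $e$. This uses every good once and makes $(H+8J+5)B+r=n$ bundles.
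\end{proof}

In an allocation, call an agent \emph{regular} if her bundle can be made legal for her type by adding or deleting goods $A^e_a$, which we call \emph{$A$-goods}. The following lemma is proved in Appendix~\ref{app:lower}.

\begin{lemma}\label{lem:values}
There are nonnegative additive valuations for the $J$ types and a number $\theta$ such that every legal bundle is worth at least $\theta$ to its type, and the following holds. Suppose that all goods are allocated, with $t\le J$ copies, and that every agent gets at least $\theta$. Then, for some $E=J^{O(1)}$ with $E\ge J$ and with exponent independent of $C_0$:
\begin{enumerate}\setlength{\itemsep}{0pt}
\item irregular agents hold $O(t)$ of the keys $K^0_k$ and the tokens of balance $0$;
\item there are at most $E$ irregular agents, and they hold at most $E$ goods other than $A$-goods;
\item among the regular agents with a routing bundle, or with row 3 or column 3 of a switch, all but $O(2^JE)$ hold legal bundles.
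\end{enumerate}
\end{lemma}

\subsection{Counting the Copies}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By the two lemmas, every MMS is at least $\theta$. Consider an allocation with $t\le J$ copies that gives everyone at least $\theta$. We may assume that every good is allocated. We show that $t=\Omega(J)$.

Among the regular agents whose key has index at most $k$, let
\begin{itemize}\setlength{\itemsep}{0pt}
\item $X_c(k)$ count those of type $c$ with a main bundle,
\item $Y_c(k)$ count those with column 1 of switch $c$, all of whom have type $c$, and
\item $Z_c(k)$ count those with row 1 of switch $c$, none of whom has type $c$.
\end{itemize}
Counting keys and the goods $U_u$ gives, for $0\le k\le B$,
\begin{equation}\label{eq:keys}
\sum_cX_c(k)\ge k-O(t),\qquad Y_c(k)+Z_c(k)\ge k-E,\qquad\sum_cY_c(k)\le k+t .
\end{equation}
Any row and any column of a grid share a cell with $B$ tokens. Together they are therefore held by at least $B-E$ regular agents, and by at least $B-O(t)$ in balance $0$. We call this the \emph{cell bound}.

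\medskip
\emph{Step 1: the routing bundles determine $Y_c(B)$.}
Fix $h\in[H]$. There are $hB$ goods $A^c_a$ with $a<h$. Apart from $O(2^JE)$ exceptions, one is held by each regular agent in three disjoint groups:
\begin{itemize}\setlength{\itemsep}{0pt}
\item the holders of row 3 of switch $c$, who number at least $B-Y_c(B)-E$ by the cell bound;
\item the holders of goods $R_{h'}$ with $h'<h$, who number at least $(h-1)B-E$;
\item the holders of a good $R_h$ who have type $c$.
\end{itemize}
So the third group has at most $Y_c(B)+O(2^JE)$ members.

All but $n-HB+E\le H$ agents are regular holders of routing bundles. Summing over $h$ gives $Hh_c-H\le H\big(Y_c(B)+O(2^JE)\big)$. Since $\sum_ch_c=B$, the last inequality in \eqref{eq:keys} supplies an upper bound as well, and
\begin{equation}\label{eq:count}
|Y_c(B)-h_c|=O(J2^JE).
\end{equation}

\emph{Step 2: $X_c$ follows $Y_c$.}
Let $\Delta_c=X_c-Y_c$. By \eqref{eq:keys}, $\sum_c\Delta_c(k)\ge-O(t)$ for all $k$. Count the goods $F_f$ with $f\le cB+k$ using \eqref{eq:keys}, and the goods $G_g$ with $g\ge c$ using the cell bound for row 2 and column 1 of each switch. This gives
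\[
\sum_{e<c}\Delta_e(B)+\Delta_c(k)\le t+JE,\qquad\sum_{e\ge c}\Delta_e(B)\le t+JE .
\]
Adding them shows that $\Delta_c(k)\le O(JE)$ for all $c$ and $k$. With the lower bound on the sum, we get
\begin{equation}\label{eq:follow}
|X_c(k)-Y_c(k)|=O(J^2E).
\end{equation}
Choose $C_0$ so that $J^2E=o(\rho)$. As $h_c\ge\rho^J$, \eqref{eq:count} and \eqref{eq:follow} give $Y_c(B)\ge h_c/2$ and $X_c(B)\le2h_c$.

\medskip
\emph{Step 3: type $c<J$ appears in every window of length $W_c$.}
Let $x$ and $y$ count the regular holders of row 1 and of column 1 of balance $c$. Take $0\le k\le B$ and $W_c\le k'\le B$. Counting the goods $P^c_p$ with $p\le B/2+k$ and the goods $Q^c_q$ with $q\le B/2+k'$ gives
\begin{align*}
x+Z_c(k)+Y_c(k+W_c)&\le B/2+k+t,\\
y+Z_c(k')+Y_c(k'-W_c)&\le B/2+k'+t .
\end{align*}
Add these, and use $x+y\ge B-E$ and \eqref{eq:keys}. The result is
\[
Y_c(k+W_c)-Y_c(k)\le Y_c(k')-Y_c(k'-W_c)+O(E).
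\]
For some $k$, the left side is at least $Y_c(B)W_c/B\ge\rho/2$. By \eqref{eq:follow}, among any $W_c$ consecutive keys $K^0_j$, one lies in a main bundle of a regular agent of type $c$.

\medskip
\emph{Step 4: nested intervals.}
The same computation for balance $0$ has error only $O(t)$. For $0\le k\le B$ and $\ell_1\le k'\le B$, it gives
\begin{equation}\label{eq:final}
\sum_{c<J}\big(X_c(k+\ell_c)-X_c(k)\big)\le\sum_{c<J}\big(X_c(k')-X_c(k'-\ell_c)\big)+O(t).
\end{equation}
The sum on the right is a nonnegative integer. Its total over all $k'$ is at most $\sum_{c<J}\ell_cX_c(B)\le2JB/\rho<B-\ell_1$, so it is zero for some $k'$.

A main bundle of type $c$ with key $K^0_j$ contributes $1$ to the left side for every $k\in[j-\ell_c,j-1]$. Start with $I_0=[B]$. For $1\le c<J$, the interval $I_{c-1}$ has at least $2W_c$ points. By Step 3, its last $W_c$ points include the index $j$ of such a bundle. Let $I_c=[j-\ell_c,j-1]\subseteq I_{c-1}$. For $k\in I_{J-1}$, the left side of \eqref{eq:final} is at least $J-1$. Hence $t=\Omega(J)$, which proves part 1.

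\medskip
For part 2, build the instance with $d$ agents and keep any $n$ of them. Their $1$-out-of-$d$ shares are at least $\theta$. Suppose that disjoint bundles meet these shares. Giving each omitted agent a copy of a good $\omega$ then gives all $d$ agents at least $\theta$, using at most $d-n$ copies. So $d-n=\Omega(\log d/\log\log d)$.
\end{proof}

\section{Discussion}

The worst-case number of copies for additive valuations lies between $\Omega(\log n/\log\log n)$ and $O(\sqrt n\log^2n)$. The square root comes from one tradeoff. With slack bought by $t$ copies, Lemma~\ref{lem:round} leaves about $n/t$ agents fractional, up to logarithmic factors, and each of them costs one more copy. We cannot repeat the argument on these agents, because their fractional requests are no longer flat.

Conversely, the instances of Section~\ref{sec:lower} have $O(n\log n)$ goods. By \cite{FG26a}, a polynomial lower bound would need polynomially many goods per agent.

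\appendix

\section{Deferred Proof from Section~\ref{sec:upper}}\label{app:upper}

\begin{proof}[Proof of Lemma~\ref{lem:long}]
Let $x$ be the agent's given random request. In this proof, $O^*(\cdot)$ hides a fixed power of $n$ whose exponent does not depend on the choice of $D$. Recall that there are at most $n$ zones and that $\beta\ge n^{-2}$.

Call a zone \emph{long} if $|Z|\ge4D$, so that $|Z^\circ|\ge|Z|/2$. For a long zone let $\nu_Z=v(\unif_{Z^\circ})$. Call it \emph{heavy} if $\nu_Z\ge1/n$ and \emph{light} otherwise. Let $Z^*$ be a longest heavy zone, with $m^*=|Z^*|$ and $\nu^*=\nu_{Z^*}$. If there is no heavy zone, put $m^*=\nu^*=0$ and ignore $Z^*$ below.

For a heavy zone, Dirichlet's approximation theorem gives integers $1\le q_Z\le2n$ and $p_Z$ with $|q_Z\nu_Z-p_Z\nu^*|\le\nu^*/(2n)$. Necessarily $1\le p_Z\le3n^2$. For $Z^*$ take $p_Z=q_Z=1$. For a light zone take $p_Z=0$ and $q_Z=1$. In every long zone,
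\[
\varepsilon_Z:=q_Z\nu_Z-p_Z\nu^*\quad\text{satisfies}\quad|\varepsilon_Z|\le1/n .
\]

\paragraph{\boldmath Case 1: some long zone has $|\varepsilon_Z|>n^4/|Z|$.}
Exchanges between $Z$ and $Z^*$ can correct any rounding error, so we do not need $x$. Let $y'=y+(3/n)\e_1$. Take its shifted rounding, and spread the mass that falls in each of the interiors of $Z$ and $Z^*$ uniformly over that interior. The result has mean $y'$, and its prefix sums are within $1$ of those of $y'$. Its value is $v(y')+b$, where $|b|\le1$ and $\E b=0$.

Round $-b/\varepsilon_Z$ to an adjacent integer $j$, preserving the mean, and add
\[
\xi=j\big(q_Z\,\unif_{Z^\circ}-p_Z\,\unif_{(Z^*)^\circ}\big).
\]
We have $|j|\le|Z|/n^4+1$, and $m^*\ge|Z|$ whenever $p_Z\ne0$. So the entries of $\xi$ are $O(n^{-2})$, and the sum is nonnegative. Its value is within $1/n$ of $v(y')$, and its prefix sums are integers except strictly inside the two interiors.

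A second shifted rounding therefore changes the value by at most $2n^3/D\le1/n$. It gives a request $\hat x$ with $v(\hat x)\ge v(y)\ge\mu$ and $\E\hat x=y'$. Take as proxy $y'+\xi$ on all interiors and $\hat x$ elsewhere. By (F1) and (F2), $\hat x$ is tame.

\paragraph{\boldmath Case 2: every long zone has $|\varepsilon_Z|\le n^4/|Z|$.}
Call an interior rank of a long zone \emph{deep} if the zone is light, or if the zone is heavy and the depth is at most $m^*/D^2$. Every other rank above $n$ has depth at most $2D$ or in $(m^*/D^2,m^*]$. By (F1), we only need to make the request nearly uniform on a few intervals covering the deep ranks.

Let $u(g)=p_Z/q_Z$ on each long zone $Z$, let $u(g)=0$ elsewhere, and extend $u$ linearly. If $m^*>D^3$, call the ranks of heavy zones with depth at least $m^*/D$ the \emph{bulk}. Choose $g^*$ in the bulk maximizing $v(g)/u(g)$. Let $\varrho$ be this maximum, and let $p^*=p_Z$ for the zone $Z$ containing $g^*$. If $m^*\le D^3$, put $\varrho=0$ and $p^*=1$.

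The function $w=v-\varrho u$ is nonincreasing within each zone, nonpositive on the bulk, and zero at $g^*$. Split the deep ranks into at most four intervals per zone, on each of which either $w\ge0$ or $w<0$. We will modify $x$ so as to preserve $u(x)$ and not decrease $w(x)$.

\emph{Averaging.} On each such interval $I$, replace $x|_I$ by the multiple $N_I\unif_I$ with the same $w$-value. If $w$ vanishes on $I$, keep the same mass instead. Call the result $\bar x$. Since $w$ has one sign on $I$, we have $0\le N_I\le2|I|$. Since $y$ is constant on $I$, we have $\E\bar x=y$.

\emph{Restoring integrality.} For $I\subseteq Z$, we choose a new count $N'_I$ that is congruent modulo $q_Zp^*$ to the mass of $x|_I$.
\begin{itemize}
\item If $w\ge0$ on $I$, take the least such integer $N_I'\ge N_I$, and request $\lceil N_I'\unif_I\rceil$.
\item If $w<0$ on $I$, take the greatest such integer $N_I'\le N_I$, and again request $\lceil N_I'\unif_I\rceil$. If that integer is negative, let $N_I'$ be the least nonnegative residue instead, and request $N_I'$ units of the first rank of $I$.
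\end{itemize}
In the exceptional case, $N_I'$ is at most the mass of $x|_I$. Thus in all cases the new request on $I$ has $w$-value at least $w(x|_I)$, and its prefix sums are within $O^*(1)$ of those of $N_I\unif_I$.

\emph{Restoring $u$.} If $m^*\le D^3$, only light zones have changed, and $u$ is unchanged. Otherwise $u$ has changed by a multiple of $p^*$, of size $O^*(m^*/D^2)$.

In this case the ranks outside the bulk have total value $O^*(m^*/D)$, because a light interior is worth at most $\varepsilon_Z|Z|\le n^4$. On the other hand, $v(x)>v(y)-1\ge m^*/(2n^2)-1$, and the entries of $x$ are at most $2$. So $x$ has at least $m^*/(4n^3)$ bulk units in a single zone $Z'$.

Remove such units in groups of $q_{Z'}p^*$ until the net change in $u$ is nonpositive. Then add units of $g^*$, in groups of $u$-value $p^*$, until it is zero. This moves $O^*(m^*/D^2)$ units and does not decrease $w$.

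Call the final request $x^1$. In all cases $u(x^1)=u(x)$ and $w(x^1)\ge w(x)$, so $v(x^1)\ge v(x)\ge\mu$.

The difference $\zeta=x^1-\bar x$ consists of prefix errors $O^*(1)$ at depth more than $D$, and of $O^*(m^*/D^2)$ units at depth at least $m^*/D$. Hence
\begin{equation}\label{eq:zeta}
|\zeta[k]-\zeta[a(k)]|=O^*(\dist(k)/D),
\end{equation}
so $\zeta$ is negligible. Also, the total $\Delta_Z$ of $\E\zeta$ on a long zone $Z$ is $O^*(|Z|/D)$ in absolute value.

\emph{Restoring the mean at the anchors.} We have $\sum_Z\Delta_Zp_Z/q_Z=u(\E\zeta)=\E u(x)-u(y)=0$. It follows that
\[
\Big|\sum_Z\Delta_Z\nu_Z\Big|=\Big|\sum_Z\Delta_Z\varepsilon_Z/q_Z\Big|=O^*(1/D).
\]
So $y^0=y-(n-1)\sum_Z\Delta_Z\unif_{Z^\circ}$ is nonnegative and has $v(y^0)\ge v(y)-1$.

Let $\hat x$ be $x^1$ with probability $1-1/n$, and the shifted rounding of $y^0+2\e_1$ otherwise. Then $v(\hat x)\ge\mu$ and
\[
\E\hat x=y+\frac2n\e_1+\Big(1-\frac1n\Big)\Big(\E\zeta-\sum_Z\Delta_Z\unif_{Z^\circ}\Big).
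\]
The last vector vanishes on $[n]$ and has total zero on every zone. By \eqref{eq:zeta}, its prefix sum at $k$ is $O^*(\dist(k)/D)\le\beta\dist(k)/n$. Thus $\E\hat x[k]\le y[k]+s(k)/n$.

As proxy, take $\bar x$ in the first event. In the second, take $y^0$ on the deep ranks and $\hat x$ elsewhere. By \eqref{eq:zeta}, (F1) and (F2), $\hat x$ is tame.
\end{proof}

\section{Deferred Proof from Section~\ref{sec:lower}}\label{app:lower}

\begin{proof}[Proof of Lemma~\ref{lem:values}]
Each type gives each good a vector $(\varphi_1,\varphi_2,\dots)$, whose coordinates come in six blocks. The value of the good is $\sum_j\eta^j\varphi_j$. We also define a threshold vector, which determines $\theta$ in the same way. For small enough $\eta>0$, a bundle is worth at least $\theta$ exactly when its vector is lexicographically at least the threshold vector. Blocks 1 and 2 are common to all types, and the threshold vector is zero outside block 1. The $A$-goods are zero in blocks 1--4. The first nonzero coordinate of every good will be positive, so all values are positive.

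\paragraph{Block 1: shapes.}
The \emph{kind} of a good other than an $A$-good is obtained by forgetting its indices, except that we distinguish $e=0$ from $e\ge1$. The kind of a token records its cell, and whether its grid is balance $0$, another balance, or a switch. There are $O(1)$ kinds. Each line of Table~\ref{tab:legal} gives vectors of counts of kinds, which we call \emph{shapes}. Add the \emph{spurious} shape $\{K^0,P^0,Q^0,U,U'\}$.

We claim that every nonnegative integer vector in the affine hull of the shapes is a shape. In a balance, the four rows have the same sum as the four columns. In a switch, the four rows and the spurious shape have the same sum as the four columns and the main shape. Using these relations, write the vector as an affine combination in which the least row coefficient is zero in each of the three sorts of grid.

The token counts show that all row and column coefficients are nonnegative integers. The counts of $R$ and $\omega$ show the same for the routing and single shapes. The main and spurious coefficients are integers by the counts of $F$ and $U$, and their sum is nonnegative by the count of $K^0$. If the main coefficient were negative, the counts of $F$ and $G$ would force two row coefficients to be positive, and all coefficients would sum to at least $2$. The counts of $U$ and $U'$ rule out a negative spurious coefficient in the same way. So all coefficients are nonnegative integers with sum $1$, which proves the claim.

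Some positive linear function is constant on the shapes. Give $R$ and $\omega$ weight $10$, give $K^0$ weight $6$, and give the other non-token kinds weight $1$. To bring every shape to $10$, the tokens of a grid need prescribed positive row sums and column sums with equal totals, and a positive rational matrix with these sums exists.

Scale this function to integers and call it $\varphi_1$. Block 1 extends $\varphi_1$ to an integer basis of the linear functions that are constant on the shapes. The threshold vector records these constants. By the claim, a bundle matches the threshold in block 1 exactly when it has a shape.

\paragraph{Block 2: labels.}
For $e\ge1$, give the \emph{label} $e$ to the goods $K^e$, $P^e$, $Q^e$ and to the tokens of balance $e$ and switch $e$. Consider the weightings of the labeled kinds that sum to zero on every shape, and fix an integer basis of them. Each basis vector gives one coordinate, in which a labeled good has its weight times its label.

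A bundle with a shape is zero in block 2 exactly when its labels agree. To see this, it suffices that every zero-sum weighting of the labeled kinds of one shape extends to such a weighting of all labeled kinds. Fix the weights of $K$, $P$ and $Q$. Each of them occurs equally often in the rows and in the columns of a grid, so the required row sums and column sums of token weights have equal totals. A matrix with these sums can be completed from any one consistent row or column.

\paragraph{Block 3: permissions.}
The \emph{handle} of row $i\le3$ is its token in column 4, and the handle of column $j\le3$ is its token in row 4. For type $c$, the single coordinate of this block is:
\begin{itemize}\setlength{\itemsep}{0pt}
\item $-1$ on $U'$, on the handle of row 1 of switch $c$, and on the handle of column 1 of every other switch;
\item $+1$ on the handle of column 2 of every switch;
\item $+2$ on every token in a cell $(4,4)$, and $0$ on all other goods.
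\end{itemize}
This rejects the spurious shape and the bundles that violate $e\ne c$ or $e=c$. Row 4 and column 4 are accepted whatever the later blocks say. All other bundles of the table are zero. In later blocks we may therefore choose the entries of each handle to suit its own row or column.

\paragraph{Block 4: indices.}
For type $c$, let $e'=c$ if $e=0$ and $e'=e$ otherwise. Assign the \emph{scores}
\begin{gather*}
P^e_p:\ e'B+p-B/2+o,\qquad Q^e_q:\ e'B+q-B/2-o,\\
F_f:\ f,\qquad U_u:\ cB+u,\qquad G_g:\ cB+2B(c-g).
\end{gather*}
A bundle of the table has at most four scored goods, and its conditions on them say exactly that all their scores are at most some bound $\chi$. The bound is $e'B+k$ for a bundle with key $K^e_k$. It is $e'B$ for row 1 and column 1 of balance $e$, and the score of $G_e$ for row 2 of switch $e$. For row 2 and column 2 of a balance, it is any large number.

In the single coordinate of this block, a good with score $s$ has $-5^s$. The key of such a bundle, or its handle if it has no key, has $4\cdot5^\chi$. The total is nonnegative exactly when the conditions hold.

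\paragraph{\boldmath Blocks 5 and 6: $A$-goods.}
Block 5 has $J$ coordinates. Coordinate $e$ is $+1$ on the goods $A^e_a$. It is $-1$ on the goods $R_h$ and on the handles of row 3 and column 3 of switch $e$.

Block 6 has one coordinate. Let $\iota_e$ be $1$ if $e=c$ and $0$ otherwise. The good $A^e_a$ has $-(J+1)^{a+\iota_e}$. The good $R_h$ and the two handles just mentioned have $J(J+1)^\chi$, with $\chi=h$, $\iota_e$ and $H+1$ respectively. If a bundle of one of these three forms is zero in block 5, then it is nonnegative in block 6 exactly when it is legal.

\medskip
Every legal bundle is now worth at least $\theta$. It remains to bound the exceptions in an allocation.

\paragraph{Items 1 and 2.}
By blocks 3 and 4, an agent who matches the threshold in blocks 1 and 2 is regular. Call the difference between an agent's coordinate and the threshold her \emph{excess}. Consider a coordinate of these two blocks whose entries and threshold are at most $b$ in absolute value. By Lemma~\ref{lem:partition}, the excesses of all agents sum to at most $bt$.

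Let $n_j$ be the number of agents with a nonzero excess in one of the first $j$ coordinates, plus the number of goods other than $A$-goods that they hold. All excesses in $\varphi_1$ are nonnegative integers, and $\varphi_1\ge1$ on these goods. So $n_1=O(t)$, and every other agent holds $O(1)$ such goods.

In coordinate $j$, the agents already counted have total excess at least $-bn_{j-1}$, and all others have nonnegative integer excess. Hence $n_j=O(b(t+n_{j-1}))$. There are $O(1)$ coordinates, with $b=O(1)$ in block 1 and $b=O(J)$ in block 2. The count is thus $O(t)$ after block 1 and $J^{O(1)}$ after block 2. This proves item 2.

A shape that contains $K^0$ or a token of balance $0$ has no labeled kind. An agent with such a shape automatically matches block 2, which proves item 1.

\paragraph{Item 3.}
The regular agents named in item 3 match the threshold in blocks 1--4. For each $e$, each of them needs zero or one of the goods $A^e_a$. Counting the goods $R_h$ and the tokens in cell $(3,3)$ of switch $e$, their total need is at least $(H+1)B-2E$. The supply is at most $(H+1)B+t$.

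Let $k_e$ count those of them who are nonzero in one of the first $e$ coordinates of block 5. In coordinate $e$, the $k_{e-1}$ agents already counted are each at least $-1$, and the others are nonnegative. So $k_e\le2k_{e-1}+2E+t$, and $k_J=O(2^JE)$. The remaining agents are zero in block 5, and block 6 shows that their bundles are legal.
\end{proof}

\end{document}
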